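\documentclass[twocolumn,prl,a4paper]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\FLC}{\mathcal{F}_{\mathrm{LC}}}
\newcommand{\Sf}{\mathcal{S}_f}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Exact error and rigorous bounds in the fundamental measure
theory of general hard-core lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fundamental measure functional of a hard-core lattice gas is built
to be exact on cavities that hold one particle. We derive an identity
for its error at every density profile, for any particle shape, lattice
and dimension. We use it to prove that the functional is a lower bound
on the exact free energy if and only if the exclusion graph has no
chordless cycle of even length. For an arbitrary model we deform the
functional with one weight per excluded pair, and find exactly which
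weights make it a lower bound: it is enough to test mixtures of two
configurations. The weights need not decrease when the lattice is
refined, so the bounds carry over to hard disks and spheres.
\end{abstract}

\maketitle

Approximate density functionals are usually judged against simulations,
and little is known about them with certainty once the density is high.
Fundamental measure (FM) theory \cite{fmt} is a partial exception,
because it is designed around exact results for extreme confinement.
Its lattice version \cite{lc2002} was put in general form by Lafuente
and Cuesta \cite{lc2004}. They proved that each hard-core lattice gas
has exactly one functional of FM type that is exact on all
zero-dimensional ($0d$) cavities. They later related it to Kikuchi's
cluster variation method \cite{kikuchi} and extended it to other
interactions \cite{lc2005}. Attractive gases and larger cavities have
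been studied since \cite{oettel}. The same functional also appeared in
the theory of wireless networks, where it was proved exact whenever the
graph of exclusions is chordal \cite{chordal}.

Beyond these cases one would like to know at least the sign of the
error, because a functional that always errs in one direction bounds
the grand potential in any external field. The FM functional is known
to overestimate the free energy for bipartite exclusion graphs
\cite{ruozzi} and for close-packed dimers on bipartite lattices
\cite{gurvits}. For the latter the excess has been bounded sharply
\cite{dong}. Lower bounds on the free energy have come from general
entropy inequalities, by averaging over spanning trees \cite{trw}, by
covering \cite{cover} or by conditioning \cite{ced}. These make no use
of the hard core. Frustrated cycles are known to push the Bethe free
energy below the exact one \cite{weller}, but we know of no criterion
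that decides when a FM functional is a lower bound.

In this letter we give such a criterion. It follows from an identity
for the error of any FM functional, which extends the exact statement
of Ref.~\cite{lc2004} from $0d$ profiles to all profiles. We take one
idea from a recent study of perfect matchings \cite{openai}: tracing
second derivatives against the covariance matrix compares the entropy
with the dimension of a face of a polytope. The identity itself, the
linear independence property of cavities that fixes its sign, and the
resulting criterion are, to our knowledge, new.

A hard-core gas in a finite region is specified by its exclusion graph
$G$. The nodes are the one-particle states (position, species,
orientation), each occupied at most once. A bond joins two nodes that
cannot both be occupied, and we assume there is at least one bond. A
\emph{configuration} is a set of nodes with no bond between them. A
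\emph{cavity} is a nonempty set of nodes that are all bonded to each
other. The attainable density profiles $\rho$ form a polytope $P$, the
convex hull of the occupation vectors of the configurations. Let
$S[\rho]$ be the largest entropy of a distribution of configurations
with mean $\rho$. In units of $k_BT$, the exact excess free energy is
\[
\F[\rho]=-S[\rho]-\sum_v\rho_v(\ln\rho_v-1).
\]
A functional of FM type is a sum over cavities,
\begin{equation}
\label{eq:fm}
\F_W[\rho]=\sum_K a_K\Phi_0(n_K),\qquad n_K=\sum_{v\in K}\rho_v,
\end{equation}
where $\Phi_0(\eta)=\eta+(1-\eta)\ln(1-\eta)$. We allow real $a_K$ and
label the functional by the cumulative weights $W$,
\begin{equation}
\label{eq:W}
W(A)=\sum_{K\supseteq A}a_K,\quad
a_K=\sum_{A\supseteq K}(-1)^{|A|-|K|}W(A).
\end{equation}
Both sums run over cavities. We always take $W=1$ on single nodes.

Since $\Phi_0(\eta)=\sum_{m\ge2}\eta^m/[m(m-1)]$ on $[0,1]$,
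\begin{equation}
\label{eq:series}
\F_W[\rho]=\sum_{m\ge2}\sum_{v_1,\dots,v_m}
\frac{W(\{v_1,\dots,v_m\})}{m(m-1)}\,\rho_{v_1}\cdots\rho_{v_m},
\end{equation}
with $W=0$ on sets that are not cavities. The exact value for a profile
confined to a cavity $K$ is $\Phi_0(n_K)$, so $\F_W$ is exact on all
cavities if and only if $W=1$ on all of them. This choice is the
functional of Ref.~\cite{lc2004}, which we call $\FLC$. We also write
$\F_0=\sum_v\Phi_0(\rho_v)$ for the functional of the gas without
bonds. Note that $\F-\F_0=\sum_v h(\rho_v)-S$, where
$h(p)=-p\ln p-(1-p)\ln(1-p)$.

There is a simple family of profiles on which the error can be
computed. Call a set $U$ of at least two nodes a \emph{bipartite
cluster} if the set $E(U)$ of all bonds inside $U$ makes it a connected
bipartite graph. Put density $p$ on one of its two sublattices, $1-p$
on the other, and zero outside $U$. Each bond of $U$ must then hold
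exactly one particle, so only the two sublattices can occur as
configurations. Hence $S=h(p)$ and $\F-\F_0=(|U|-1)h(p)$. By
(\ref{eq:series}), each bond $e$ of $U$ adds
$W(e)[\Phi_0(1)-\Phi_0(p)-\Phi_0(1-p)]=W(e)h(p)$ to $\F_W-\F_0$.
Therefore
\begin{equation}
\label{eq:twostate}
\begin{split}
\F_W-\F&=\Delta(U)\,h(p),\\
\Delta(U)&=\sum_{e\in E(U)}W(e)-|U|+1.
\end{split}
\end{equation}
We call these \emph{two-state profiles}. They show that $\F_W$ can be a
lower bound only if
\begin{equation}
\label{eq:test}
\sum_{e\in E(U)}W(e)\le |U|-1
\end{equation}
for every bipartite cluster $U$.

Take as a first example the hard squares of Ref.~\cite{lc2004}, that
is, the square lattice with first and second neighbors excluded. The
nodes with even coordinate sum are joined only by diagonal bonds and
form a rotated square grid. An $\ell\times\ell$ patch of this grid is a
bipartite cluster, with $\Delta=(\ell-1)^2$ for $\FLC$. So $\FLC$ can
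exceed the exact free energy by an extensive amount. On large patches,
(\ref{eq:test}) forces the mean weight of a diagonal bond down to
$1/2$.

A ring of five nodes behaves differently. Its bipartite clusters are
paths, so $\FLC$ is exact on every two-state profile. At the uniform
density $2/5$ only the five two-particle configurations occur and
$S=\ln5$, whereas $\FLC$ predicts an entropy $\ln(27/4)$. Here $\FLC$
lies \emph{below} the exact value. We shall see that this is general:
if no two-state profile puts $\FLC$ above $\F$, then no profile does.

For an arbitrary model, a lower bound is constructed in three steps.

(i) Give each bond a weight $W(e)=w_e\ge0$ so that (\ref{eq:test})
holds. One can always take $w_e=1/\gamma$, where $\gamma$ is the
maximum of $|E(U)|/(|U|-1)$ over bipartite clusters.

(ii) Give each cavity the product of the weights of its bonds.

(iii) Obtain the $a_K$ from (\ref{eq:W}) and insert them in
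(\ref{eq:fm}).

The result involves only cavities, and reduces to $\FLC$ when all
$w_e=1$. Our main theorem says that this procedure always works and
that step (i) cannot be relaxed. It covers a second family of
functionals as well.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $G$ be any exclusion graph.
Suppose that either
(a) $W(A)=\prod_{e\subseteq A}w_e$ with all $w_e\ge0$, or
(b) $a_K\ge0$ whenever $|K|\ge2$.
Then the following are equivalent:}

\emph{(A) $\F_W[\rho]\le\F[\rho]$ for all $\rho\in P$;}

\emph{(B) $\Xi_W\ge\Xi$ for all fugacities $z_v>0$;}

\emph{(C) every bipartite cluster satisfies (\ref{eq:test}).}
\medskip

Here $\Xi$ is the exact grand partition function and $\Xi_W$ is its
density functional estimate,
\begin{equation}
\label{eq:Xi}
\ln\Xi_W=\max_\rho\Big\{\sum_v\rho_v\Big(1+\ln\frac{z_v}{\rho_v}\Big)
-\F_W[\rho]\Big\},
\end{equation}
the maximum being over all $\rho\ge0$ with every $n_K\le1$. For the
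original functional we obtain the following. A \emph{hole} is a
chordless cycle of length at least four, and $\omega$ is the size of
the largest cavity.

\medskip
\noindent\textbf{Corollary.} \emph{$\FLC\le\F$ on $P$ if and only if
$G$ has no even hole. If $G$ has no even hole but has an odd one, the
inequality is strict throughout the interior of $P$. For every $G$ and
every $\rho\in P$,}
\begin{equation}
\label{eq:ratio}
\FLC-\F_0\le\gamma^{\omega(\omega-1)/2}\,(\F-\F_0).
\end{equation}
\emph{If no bond lies in two maximal cavities, the factor can be
replaced by $\gamma$, and by nothing smaller.}
\medskip

Both statements rest on a generalization of (\ref{eq:twostate}) to all
profiles. Let $f$ be a face of $P$, possibly $P$ itself. Its vertices
are configurations. Let $V_f$ be the set of nodes occupied in at least
one of them. Then
\[
r_f=|V_f|-\dim f
\]
is the number of independent linear constraints that $f$ imposes on the
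densities of these nodes. Call a cavity $A\subseteq V_f$ \emph{full} if
every configuration of $f$ has a particle in it, and let $\Sf$ be the
set of full cavities. For $\rho$ in the relative interior $f^\circ$,
the set $V_f$ is the support of $\rho$, and $A\subseteq V_f$ is full
exactly when $n_A=1$. Since $n_K\le1$, a cavity $K$ contains at most
one full cavity, namely $K\cap V_f$, and it contains one exactly when
$n_K=1$. In particular no full cavity contains another. Define
\begin{equation}
\label{eq:defect}
\delta_W(f)=\sum_{A\in\Sf}W(A)-r_f .
\end{equation}
This is the number of constraints counted by the functional minus the
true number.

\medskip
\noindent\textbf{Theorem 2.} \emph{For every $G$ and $\rho\in P$ there
are numbers $t_f(\rho)\ge0$, one for each face of positive dimension,
such that $\sum_f t_f(\rho)\dim f=S[\rho]$ and, for all $W$,}
\begin{equation}
\label{eq:error}
\F_W[\rho]-\F[\rho]=\sum_f t_f(\rho)\,\delta_W(f).
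\end{equation}
\emph{Moreover $t_f(\rho)>0$ if $\rho\in f^\circ$.}
\medskip

We prove Theorem 2 first. Fix a face $f$ of positive dimension, with
tangent space $T_f$. A distribution whose mean lies in $f$ is carried
by the configurations of $f$. We use the following standard facts
\cite{wj}. For $\rho\in f^\circ$ the entropy is maximized by a Gibbs
distribution on these configurations, with a unique field in $T_f$ that
depends smoothly on $\rho$. The covariance matrix $C(\rho)$ of the
occupation numbers has range $T_f$, and the Hessian of $S$ along $T_f$
is $-C^{-1}$. Also, $S$ is continuous on $P$: it is upper
semicontinuous by compactness, and a concave function on a polytope is
lower semicontinuous \cite{rockafellar}.

For a smooth function $g$ on $f^\circ$ put
$Lg=\operatorname{tr}(C\,\nabla^2g)$, with derivatives along $T_f$.
Then $LS=-\dim f$. The occupation of a cavity is $0$ or $1$, so its
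variance is $n_K(1-n_K)$ whatever the other correlations are. Hence
$L(\rho_v\ln\rho_v)=1-\rho_v$ for $v\in V_f$. Likewise, since
$\Phi_0''(\eta)=1/(1-\eta)$, we have $L\Phi_0(n_K)=n_K$ if $n_K<1$. If
$n_K=1$, then $n_K$ is constant on $f$ and $L\Phi_0(n_K)=0=n_K-1$.
With $N=\sum_v\rho_v=\sum_Ka_Kn_K$, this gives
\[
L\F=N-r_f,\qquad L\F_W=N-\sum_{A\in\Sf}W(A).
\]
The error $D=\F_W-\F$ therefore satisfies
\begin{equation}
\label{eq:pde}
LD=-\delta_W(f)\quad\text{on }f^\circ .
\end{equation}
It is continuous on $P$. It vanishes at the vertices, where
$\F_W=\F=N$.

To integrate (\ref{eq:pde}), let the profile move in $f^\circ$ by the
diffusion $d\rho=(2C)^{1/2}dB$, where $B$ is a Brownian motion in
$T_f$. The coefficients are smooth in $f^\circ$ and the generator is
$L$. (For a single cavity this is the Wright--Fisher diffusion of
population genetics \cite{ewens}.) Let $\tau_j$ be the smaller of $j$
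and the first time the distance to the boundary of $f$ is at most
$1/j$. If $g$ is continuous on $f$ and smooth on $f^\circ$, with
$Lg=-c$ constant, It\^o's formula gives
\begin{equation}
\label{eq:ito}
g(\rho)=c\,\langle\tau_j\rangle+\langle g(\rho(\tau_j))\rangle .
\end{equation}
Taking $g=S\ge0$ shows that $\tau=\lim_j\tau_j$ has mean at most
$S[\rho]/\dim f$. The bounded martingale $\rho(\tau_j)$ converges, and
its limit lies on the boundary of $f$ because $\tau$ is finite. By
monotone and bounded convergence, (\ref{eq:ito}) holds with $\tau$ in
place of $\tau_j$.

Now restart the diffusion in the relative interior of the smaller face
it has reached. After at most $\dim f$ stages it arrives at a vertex.
For each face $f'$, let $t_{f'}(\rho)$ be the mean time spent in its
relative interior. This does not depend on $W$, and it is positive for
the initial face. Adding (\ref{eq:ito}) over the stages, once with
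$g=S$ and once with $g=D$, proves Theorem 2.

We turn to Theorem 1. The exact $\ln\Xi$ is given by (\ref{eq:Xi}) with
$\F$ in place of $\F_W$ and $\rho$ restricted to $P$, so (A) implies
(B).

Assume (B) and take a bipartite cluster $U$. Put $z_v=\lambda^{d_v}$
for $v\in U$, where $d_v$ is the degree of $v$ in $U$, and
$z_v=1/\lambda$ elsewhere. Then
\[
\sum_v\rho_v\ln z_v=
\Big(\sum_{e\in E(U)}n_e-\sum_{v\notin U}\rho_v\Big)\ln\lambda .
\]
The bracket is at most $|E(U)|$, with equality exactly on the two-state
profiles of $U$. As $\lambda\to\infty$, it follows that
$\lambda^{-|E(U)|}\Xi\to2$. By compactness and (\ref{eq:twostate}),
$\lambda^{-|E(U)|}\Xi_W\to\max\{1,2^{1-\Delta(U)}\}$. So
$\Delta(U)\le0$, which is (C).

It remains to deduce (A) from (C). By Theorem 2 it suffices to show
that $\delta_W(f)\le0$ on every face. The indicator vector
$\mathbf{1}_A$ of a full cavity is supported on $V_f$ and orthogonal to
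$T_f$. A family of full cavities with linearly independent indicator
vectors therefore has at most $r_f$ members. We shall draw such a
family at random, in such a way that each $A\in\Sf$ belongs to it with
probability $W(A)$. Its mean size then gives $\sum_AW(A)\le r_f$, as
required.

List the configurations of $f$ as $I_1,I_2,\dots$. Give each
$v\in V_f$ as its \emph{color} the least $k$ with $v\in I_k$, and let
$N_k\subseteq I_k$ be the set of nodes of color $k$. The nodes of a
cavity have different colors, and a full cavity has exactly one node in
each $I_k$. The key fact is this.

\medskip
\noindent\textbf{Lemma.} \emph{Let $\T\subseteq\Sf$. Suppose that, for
all $k<l$, the bonds between $N_k$ and $N_l$ that lie in members of
$\T$ form a forest. Then the vectors $\mathbf{1}_A$, $A\in\T$, are
linearly independent.}
\medskip

To prove it, suppose $\sum_{A\in\T}c_A\mathbf{1}_A=0$. For a set $X$ of
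nodes, let $c(X)$ be the sum of $c_A$ over the members $A\supseteq X$.
By assumption $c$ vanishes on sets of size one. Suppose it vanishes on
sets of size $j$. Fix a set $R$ of size $j-1$, and put
$b(x,y)=c(R\cup\{x,y\})$ for distinct $x,y\notin R$. This is zero
unless $R\cup\{x,y\}$ lies in a member of $\T$. If $I_l$ is disjoint
from $R\cup\{x\}$, then
\begin{equation}
\label{eq:sumrule}
\sum_{y\in I_l}b(x,y)=c(R\cup\{x\})=0,
\end{equation}
because each member has exactly one node in $I_l$.

Assume that $b$ is not identically zero. Choose colors $k,l$ with
$k+l$ minimal such that $b$ is nonzero on some bond between $N_k$ and
$N_l$. Take any such bond, with $x\in N_k$ and $y\in N_l$. Since
$R\cup\{x,y\}$ is a cavity and $y\in I_l$, the configuration $I_l$
misses $R\cup\{x\}$. By (\ref{eq:sumrule}) there is another
$y'\in I_l$ with $b(x,y')\ne0$. Its color is at most $l$, and by
minimality it equals $l$. The same argument applies with $x$ and $y$
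exchanged. So the bonds between $N_k$ and $N_l$ with $b\ne0$ form a
nonempty graph with no node of degree one. Such a graph contains a
cycle, contrary to the hypothesis.

Thus $c$ vanishes on sets of size $j+1$, and by induction on all
nonempty sets. No member of $\T$ contains another, so $c_A=c(A)=0$.
This proves the Lemma.

We now use Edmonds' theorem \cite{edmonds}: nonnegative weights on the
bonds of a graph are the inclusion probabilities of a random forest if
and only if their sum inside each nonempty node set $U$ is at most
$|U|-1$. Every subset of $N_k\cup N_l$ induces a bipartite graph.
Condition (C), applied to its connected components, therefore supplies
these inequalities. So for each pair $k<l$ we can draw a forest between
$N_k$ and $N_l$ that contains each bond $e$ with probability $W(e)$. We
draw the forests for different pairs independently.

In case (a), let $\T$ consist of the full cavities all of whose bonds
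were drawn. The bonds of a cavity $A$ belong to different pairs of
colors, so $A\in\T$ with probability $\prod_{e\subseteq A}w_e=W(A)$.
By the Lemma, $\T$ is linearly independent. This settles case (a).

In case (b), note that each full cavity has exactly one node of color
$1$. If it has other nodes, call the least of their colors its
\emph{level}. Its \emph{leading bond} joins its node of color $1$ to
its node of that color. A cavity contains at most one full cavity, so
(\ref{eq:W}) and $a_K\ge0$ give
\[
\sum_{A\in\Sf,\ A\supseteq e}W(A)\le W(e)
\]
for each bond $e$, with all terms nonnegative. For each drawn bond $e$
we can therefore select at most one full cavity with leading bond $e$,
choosing $A$ with probability $W(A)/W(e)$. Let $\T$ consist of the
selected cavities and all one-node full cavities. Again $A\in\T$ with
probability $W(A)$.

Suppose that $\T$ admits a nontrivial linear relation, and call the
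members with nonzero coefficient active. Every node of an active member
lies in a second active member. In particular, one-node members are not
active. Let $l$ be the least active level, and let $xy$ be the leading
bond of an active member of that level, with $x\in N_1$ and
$y\in N_l$. A second active member through $y$ has level at most $l$,
hence exactly $l$. A second active member through $x$ has a node in
$I_l$. That node is not $x$, which is bonded to $y\in I_l$, so this
member has level $l$ too. Different members have different leading
bonds. Thus the leading bonds of the active members of level $l$ form a
nonempty graph with no node of degree one. This is impossible inside a
forest, and Theorem 1 is proved.

For the Corollary, observe that $W=1$ satisfies (\ref{eq:test}) exactly
when every bipartite cluster is a tree. A shortest cycle in a bipartite
cluster is an even hole, and an even hole is itself a bipartite
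cluster. This gives the first claim.

Suppose next that $G$ has no even hole but has a hole of length $2j+1$.
Averaging its $j$-particle configurations gives the density $j/(2j+1)$
on the hole and zero elsewhere. The face with this profile in its
relative interior has no full cavity. It does obey the constraint
$N=j$, since the hole holds at most $j$ particles. Its $\delta_W$ is
thus negative, and no face has a positive one, so $\FLC<\F$ there by
(\ref{eq:error}). In the interior of $P$ we have $\delta_W=0$, so
$\F-\FLC$ is a nonnegative solution of the elliptic equation $Lg=0$. By
the strong maximum principle \cite{gt}, it is either positive or
identically zero there. Continuity rules out the second alternative.

Finally, take $w_e=1/\gamma$ in case (a). Then
$W\ge\gamma^{-\omega(\omega-1)/2}$ on every cavity, and
(\ref{eq:series}) yields (\ref{eq:ratio}). If no bond lies in two
maximal cavities, the functional $\F_0+(\FLC-\F_0)/\gamma$ belongs to
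case (b) and satisfies (\ref{eq:test}). By (\ref{eq:twostate}), it
equals $\F$ on the two-state profiles of a cluster that attains
$\gamma$. This completes the proof.

Graphs without even holes form a much larger class than chordal graphs
\cite{vuskovic}. They include everything obtained by gluing chordal
graphs and odd rings along cavities, one piece at a time, such as
chains and trees of edge-sharing pentagons. The Corollary also applies
in any model to profiles whose support contains no even hole.

For other models, suitable weights often follow from elementary
geometry. Consider nearest-neighbor exclusion on a planar lattice with
no cycle shorter than five, such as the Cairo pentagonal lattice. Its
bipartite clusters have no cycle shorter than six, so Euler's formula
gives $\gamma\le3/2$, and $\F\ge\F_0+\tfrac23(\FLC-\F_0)$. For dimers,
bipartite clusters are paths and even cycles, so $\gamma=4/3$ on the
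square and cubic lattices. There $\FLC-\F_0$ never exceeds its exact
value by more than one third, and one third is attained.

For identical parallel convex particles in the plane, two centers
exclude each other when their distance, in a suitable norm, is less
than $\sigma$. A standard argument shows that bipartite clusters are
then planar. If bonds $uv$ and $u'v'$ with different endpoints met,
with $u,u'$ on the same sublattice, the triangle inequality would give
$\|u-u'\|+\|v-v'\|<2\sigma$, which is impossible. Two bonds $uv$ and
$uv'$ cannot overlap either, since $\|v-v'\|\ge\sigma$. A planar
bipartite graph has $|E(U)|\le2(|U|-1)$, so $w=1/2$ works for every
particle size and every lattice.

In any dimension, suppose that a particle can overlap at most $\alpha$
mutually compatible ones. Then
$|E(U)|\le\frac12|U|\min\{\alpha,|U|-1\}$, which gives
$\gamma\le(\alpha+1)/2$. For spheres $\alpha$ is at most the kissing
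number $12$, so $w=2/13$ works.

These weights survive the continuum limit. For hard disks ($w=1/2$) or
spheres ($w=2/13$) of diameter $\sigma$ in a bounded region, every
attainable profile satisfies
\begin{equation}
\label{eq:continuum}
\F[\rho]\ge\sum_{m\ge2}\frac{w^{m(m-1)/2}}{m(m-1)}
\int_{D_m(\sigma)}\prod_{i=1}^m\rho(\mathbf{r}_i)\,d\mathbf{r}_i ,
\end{equation}
where $D_m(\sigma)$ is the set on which all distances
$|\mathbf{r}_i-\mathbf{r}_j|$ are less than $\sigma$. The right side is
a damped form of the complete-star part of the virial series
\cite{ree}. In particular, the excess free energy of hard disks is
never less than half its second-virial term.

To prove (\ref{eq:continuum}), recall that the continuum $\F[\rho]$ is
the infimum, over hard-particle states of density $\rho$, of the
relative entropy with respect to the Poisson process of that density.
Divide space into square or cubic cells of small diameter $\epsilon$,
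and bond two cells if their centers are closer than $\sigma-\epsilon$.
The occupied cells form a configuration of this lattice gas. Passing to
occupation numbers cannot increase the relative entropy, so $\F[\rho]$
is at least the lattice $\F$, and hence at least the lattice $\F_W$.
The cells containing the coordinates of a point of
$D_m(\sigma-2\epsilon)$ form a cavity. So (\ref{eq:series}) gives
(\ref{eq:continuum}) with $\sigma-2\epsilon$ in place of $\sigma$, and
monotone convergence removes $\epsilon$.

Condition (\ref{eq:test}) resembles the one behind the tree-reweighted
bound \cite{trw}, which weights bonds only and requires the inequality
for \emph{all} node sets. Case (b) contains that bound, and shows that
for a hard core only the bipartite sets matter. Averaging over trees
allows a mean bond weight of at most $3/5$ on a large Cairo lattice,
against $2/3$ here. For disks on finer and finer lattices it allows a
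mean weight that tends to zero, against $1/2$ here. As a check of the
opposite sign, suppose $G$ is bipartite. Then $P$ is cut out by
$\rho\ge0$ and $n_K\le1$, so $r_f\le|\Sf|$, and (\ref{eq:error})
recovers the known inequality $\FLC\ge\F$ \cite{ruozzi}.

The results have limits, which suggest three extensions. First, the
times $t_f$ depend on the exact correlations. Equation
(\ref{eq:error}) therefore controls signs and ratios, but it is not a
closed formula for $\F$. Second, Theorem 1 is sharp within its two
families, and some restriction on $W$ is necessary. On a triangle,
$W=1$ on the bonds and $W>1$ on the whole cavity satisfies
(\ref{eq:test}), yet by (\ref{eq:series}) it is not a lower bound.
Outside the two families, $\delta_W\le0$ on all faces remains
sufficient. Bounds obtained by conditioning \cite{ced} generally lie
outside both, and may be numerically tighter for a particular periodic
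model. Third, in the presence of an even hole no functional of the form
(\ref{eq:fm}) is both exact on all cavities and a lower bound. Cavities
that hold several particles \cite{lc2005,oettel} are a natural place to
look for better bounds. Their variances are no longer fixed by their
mean occupations, so the argument given here would have to be extended.

\begin{thebibliography}{99}

\bibitem{fmt} Y. Rosenfeld, Phys. Rev. Lett. \textbf{63}, 980 (1989);
P. Tarazona and Y. Rosenfeld, Phys. Rev. E \textbf{55}, R4873 (1997).

\bibitem{lc2002} L. Lafuente and J. A. Cuesta, J. Phys.: Condens.
Matter \textbf{14}, 12079 (2002).

\bibitem{lc2004} L. Lafuente and J. A. Cuesta, Phys. Rev. Lett.
\textbf{93}, 130603 (2004), arXiv:cond-mat/0401186.

\bibitem{kikuchi} R. Kikuchi, Phys. Rev. \textbf{81}, 988 (1951).

\bibitem{lc2005} L. Lafuente and J. A. Cuesta, J. Phys. A \textbf{38},
7461 (2005), arXiv:cond-mat/0504413.

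\bibitem{oettel} M. Maeritz and M. Oettel, arXiv:2104.12723;
M. Zimmermann and M. Oettel, arXiv:2309.14881.

\bibitem{chordal} P. S. Swamy, V. P. K. Bellam, R. K. Ganti, and
K. Jagannathan, arXiv:1702.06772; B. Van Houdt, arXiv:1703.10500.

\bibitem{ruozzi} N. Ruozzi, \emph{The Bethe partition function of
log-supermodular graphical models}, arXiv:1202.6035.

\bibitem{gurvits} A. Schrijver, J. Combin. Theory B \textbf{72}, 122
(1998); L. Gurvits, arXiv:1106.2844.

\bibitem{dong} N. Anari and A. Rezaei, \emph{A tight analysis of Bethe
approximation for permanent}, Proc. FOCS (2019); D. Dong and V. Jain,
arXiv:2609.02017.

\bibitem{trw} M. J. Wainwright, T. S. Jaakkola, and A. S. Willsky,
IEEE Trans. Inf. Theory \textbf{51}, 2313 (2005).

\bibitem{cover} T. Hazan, J. Peng, and A. Shashua, Proc. UAI (2012),
arXiv:1210.4881.

\bibitem{ced} A. Globerson and T. Jaakkola, \emph{Approximate inference
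using conditional entropy decompositions}, Proc. AISTATS (2007).

\bibitem{weller} A. Weller, \emph{Bethe and related pairwise entropy
approximations}, Proc. UAI (2015).

\bibitem{openai} OpenAI, \emph{Entropy and face dimension of the
perfect-matching polytope}, preprint (2026), github.com/openai/math.

\bibitem{wj} M. J. Wainwright and M. I. Jordan, Found. Trends Mach.
Learn. \textbf{1}, 1 (2008), Chap.~3.

\bibitem{rockafellar} R. T. Rockafellar, \emph{Convex Analysis}
(Princeton University Press, 1970), Theorem 10.2.

\bibitem{ewens} W. J. Ewens, \emph{Mathematical Population Genetics},
2nd ed. (Springer, 2004).

\bibitem{edmonds} J. Edmonds, Math. Programming \textbf{1}, 127 (1971).

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed. (Springer, 1983),
Theorem 3.5.

\bibitem{vuskovic} K. Vu\v{s}kovi\'c, Appl. Anal. Discrete Math.
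\textbf{4}, 219 (2010).

\bibitem{ree} F. H. Ree and W. G. Hoover, J. Chem. Phys. \textbf{41},
1635 (1964). For its role in FM theory see M. Marechal, S. Korden, and
K. Mecke, arXiv:1403.4505.

\end{thebibliography}

\end{document}
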